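\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pr}{\mathsf{pr}}
\newcommand{\np}{\mathsf{np}}
\newcommand{\otyp}{\mathsf{o}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\BT}{\mathit{BT}}
\newcommand{\dupl}{\mathit{dupl}}
\newcommand{\seal}{\mathit{seal}}
\newcommand{\leta}{\mathsf{a}}
\newcommand{\letb}{\mathsf{b}}
\newcommand{\letc}{\mathsf{c}}
\newcommand{\Sa}{\Sigma_{\leta}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\restr}{{\restriction}}
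\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\nt}[1]{\mathsf{#1}}

\title{Unboundedness for Unsafe Recursion Schemes:\\
A Counterexample and a Complete Type System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barozzini, Parys, and Wr\'oblewski (2022) showed that an intersection type system with a single
productivity flag characterizes unboundedness of safe higher-order recursion schemes, and asked
whether safety is needed. We show that it is: their system is incomplete for an unsafe scheme of
order~$3$. We then prove that the same typing rules become complete for all recursion schemes once an
intersection may contain a bounded number of copies of a type. For schemes of order $m\geq2$ it is
enough to allow $m-1$ copies, and $s(m-1)$ copies handle simultaneous unboundedness for $s$ letters.
More precisely, the number of copies depends only on the number of positive orders at which safety is
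violated. In particular, the original system is complete for all schemes of order~$2$, so the
counterexample has the least possible order. We also lower by one the height of the tower of
exponentials that relates derivations to branches, and show that the new height is optimal.
\end{abstract}

\section{Introduction}

A \emph{higher-order recursion scheme} is a finite description of an infinite simply-typed
lambda-term, and thereby of an infinite tree. Such trees have a decidable MSO theory~\cite{Ong}, which
is the basis of an approach to the verification of functional programs~\cite{Kobayashi}. Some
questions beyond MSO are decidable as well. A central one is \emph{simultaneous unboundedness}: given
$s$ letters, does the tree have finite branches on which all these letters occur arbitrarily many
times? For $s=1$ one speaks of \emph{unboundedness}. An algorithm for this problem makes downward
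closures of the corresponding word languages computable~\cite{Zetzsche}.

Hague, Kochems, and Ong~\cite{HKO} solved the problem for schemes obeying a syntactic restriction
called \emph{safety}, and Clemente, Parys, Salvati, and Walukiewicz~\cite{CPSW} solved it in general.
Parys~\cite{Parys17,Parys20} determined its complexity, using a type system in which derivations
carry flags and markers of every order.

A far simpler system appears in a survey by Parys~\cite{Survey}, building on~\cite{Numerals}. Its types
record only whether a term is productive. The \emph{value} of a derivation counts occurrences of the
letter of interest and duplications of productive variables. Barozzini, Parys, and
Wr\'oblewski~\cite{BPW} proved that a safe scheme is unbounded exactly when it has derivations of
arbitrarily large value, and implemented the resulting algorithm in the tool \textsc{InfSat}. They also
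treated $s$ letters, by allowing $s$ copies of a type in an intersection. For unsafe schemes they
proved soundness and left completeness open; we know of no later progress on this question. It cannot
be bypassed by passing to an equivalent safe scheme. Unsafe schemes generate more
trees~\cite{Collapse} and, by a recent preprint of Uezato~\cite{Uezato}, also more word languages.

In this paper we treat the permitted number of copies as a parameter $k$, the \emph{multiplicity}, so
that the system of~\cite{BPW} is the case $k=s$. We obtain the following results.
\begin{itemize}
\item We remove the safety assumption from the main theorem of~\cite{BPW}. If safety is violated by
  variables of $u$ different positive orders, then every multiplicity $k\geq s(u+1)$ gives a sound and
  complete system (Theorem~\ref{thm:main}). Safe schemes have $u=0$, and every scheme of order
  $m\geq2$ has $u\leq m-2$.
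\item We answer the open question negatively. For $k=s=1$ there is an unbounded scheme of order~$3$,
  with $u=1$, all of whose derivations have value at most~$5$ (Theorem~\ref{thm:counter}).
\item We show that a branch with $n$ occurrences of a letter yields a derivation of value $v$ with
  $n\leq\exp_{m-1}(v)$, a tower of height $m-1$. The bound in~\cite{BPW}, for safe terms, has
  height~$m$. Height $m-1$ is optimal already for safe terms (Proposition~\ref{prop:tower}).
\item We conclude that the algorithm of~\cite{BPW}, with no modification, is correct whenever $u=0$,
  and thus for all schemes of order at most~$2$ (Corollary~\ref{cor:alg}).
\end{itemize}

Our completeness proof uses several earlier ideas. As in~\cite{BPW}, we construct a derivation
backwards along a reduction, keeping the heaviest subderivations of an argument and paying for the
others with duplications. That proof reduces redexes of the highest order first, and needs safety to
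know that their arguments are closed. We use head reductions, whose arguments are always closed, as
in the typability proof of~\cite{Survey}. Redexes of different orders are then interleaved, so we weigh
a derivation by a vector with one coordinate per order. Vectors in which each coordinate acts as an
exponent for the one below go back to Howard~\cite{Howard} (see also~\cite{WW}); the invariant
$2^u\cdot w$ of~\cite[Lemma~5.2]{BPW} is a two-level instance. Finally, we save one exponential because
a branch enters at most one copy of a ground argument, a phenomenon also exploited in~\cite{CPSW}.

\section{Preliminaries}

We follow the terminology of~\cite{BPW}. \emph{Sorts} are built from $\otyp$ using $\to$, with
$\ord(\otyp)=0$ and $\ord(\alpha\to\beta)=\max(1+\ord(\alpha),\ord(\beta))$. \emph{Lambda-terms} are
simply typed and may be infinite. They use unary \emph{important constants}
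$\Sa=\{\leta_1,\dots,\leta_s\}$, a binary constant $\letb$, and nullary constants $\letc$ and $\omega$.
When $s=1$ we write $\leta$ for $\leta_1$. The order of a term is that of its sort. For $m\geq1$, a term
has \emph{complexity at most $m$} if all its subterms have order at most~$m$. As in the completeness
proof of~\cite{BPW}, we work with terms of finite complexity.

A closed term $M$ of sort $\otyp$ has a B\"ohm tree $\BT(M)$, in which $\omega$ marks divergence. A
\emph{branch} is the sequence of labels on a path from the root to a leaf labeled by $\letc$. We write
$|\pi|_a$ for the number of occurrences of $a$ in a branch $\pi$. The term $M$ is \emph{unbounded} if
for each $n$ some branch $\pi$ of $\BT(M)$ has $|\pi|_a\geq n$ for all $a\in\Sa$. We put $\exp_0(n)=n$
and $\exp_{i+1}(n)=2^{\exp_i(n)}$.

A \emph{recursion scheme} $\Gg$ has finitely many sorted nonterminals, including a starting one of
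sort~$\otyp$. Each nonterminal $X$ has a rule $X=\lambda x_1.\cdots\lambda x_n.K$, where $K$ is a finite
term built by application from constants, nonterminals, and $x_1,\dots,x_n$. Unfolding the rules from
the starting nonterminal gives a closed term $\Lambda(\Gg)$ of finite complexity, called the
\emph{order} of $\Gg$. In examples, a nonterminal also stands for its unfolding.

\paragraph{Unsafe orders.}
An \emph{argument} in $M$ is a subterm $L$ occurring in an application $K\,L$. Let
\[
U(M)=\{j\geq1\mid\text{some argument $L$ in $M$ has a free variable of order $j<\ord(L)$}\}.
\]
In a safe term no argument has a free variable of smaller order, so $U(M)=\emptyset$. The converse
fails, since $U(M)$ ignores variables of order~$0$. If $M$ has complexity at most $m$, then its arguments
have order at most $m-1$, and hence
\begin{equation}\label{eq:U}
U(M)\subseteq\{1,\dots,m-2\}.
\end{equation}

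\section{Type system}

We first state the two main results. The symbol $\vdash_k$ refers to the system of multiplicity $k$,
which is defined right after them.

\begin{theorem}\label{thm:main}
Let $M$ be a closed lambda-term of sort $\otyp$ and finite complexity, and let
$k\geq s\cdot(|U(M)|+1)$. The following are equivalent:
\begin{enumerate}
\item[(1)] $M$ is unbounded;
\item[(2)] for every $n\in\Nat$ one can derive $\emptyset\vdash_k M:(v,\rt)$ with $v(a)\geq n$ for all
  $a\in\Sa$.
\end{enumerate}
\end{theorem}

By~\eqref{eq:U}, the choice $k=s(m-1)$ works for all terms of complexity at most $m$, where $m\geq 2$.
For safe terms we may take $k=s$, which gives the characterization of~\cite{BPW}. In general we may not.

\begin{theorem}\label{thm:counter}
For $s=1$ there is a recursion scheme $\Gg$ of order $3$, with $U(\Lambda(\Gg))=\{1\}$, such that
$\Lambda(\Gg)$ is unbounded, but $\emptyset\vdash_1\Lambda(\Gg):(v,\rt)$ is derivable only if
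$v(\leta)\leq5$.
\end{theorem}

Fix $k\geq1$. In a \emph{$k$-multiset} every element has multiplicity at most $k$. The union of
$k$-multisets adds multiplicities and truncates them at $k$. The only \emph{type} of sort $\otyp$ is
$\rt$. A type of sort $\alpha\to\beta$ has the form $\bigwedge E\to\tau$, where $\tau$ is a type of sort
$\beta$ and $E$ is a $k$-multiset of \emph{type pairs} $(A,\sigma)$, with $A\subseteq\Sa$ and $\sigma$ a
type of sort $\alpha$. We write $\top$ for $\bigwedge\emptyset$. Each sort has finitely many types.

An \emph{environment} $\Gamma$ is a $k$-multiset of bindings $x:(A,\sigma)$, and $\Gamma\restr_a$ is its
part consisting of bindings with $a\in A$. A \emph{judgment} has the form $\Gamma\vdash_k M:(v,\tau)$,
where $v\colon\Sa\to\Nat$ is its \emph{value}. We drop the subscript $k$ when it is clear. Let $\chi_i$ be
the indicator function of $\{\leta_i\}$, and let
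\[
\dupl((\Gamma_i)_{i\in J})(a)=\sum_{i\in J}|\Gamma_i\restr_a|-\Big|\bigcup_{i\in J}\Gamma_i\restr_a\Big|.
\]
\emph{Derivations} are finite trees built with the following rules, taken
from~\cite[Section~7]{BPW}. There is no rule for $\omega$.
\begin{mathpar}
\emptyset\vdash\leta_i:(\chi_i,(A,\rt)\to\rt)
\and
\emptyset\vdash\letc:(\zero,\rt)
\and
x:(A,\tau)\vdash x:(\zero,\tau)
\\
\emptyset\vdash\letb:(\zero,(A,\rt)\to\top\to\rt)
\and
\emptyset\vdash\letb:(\zero,\top\to(A,\rt)\to\rt)
\\
\inferrule*[right=$(\lambda)$]
 {\Gamma\cup\{x:(A_i,\tau_i)\mid i\in I\}\vdash K:(v,\tau)\\ x\notin\mathit{dom}(\Gamma)}
 {\Gamma\vdash\lambda x.K:(v,\textstyle\bigwedge_{i\in I}(A_i,\tau_i)\to\tau)}
\\
\inferrule*[right=$(@)$]
 {\Gamma_0\vdash K:(v_0,\textstyle\bigwedge_{i\in I}(A_i,\tau_i)\to\tau)\\
  \Gamma_i\vdash L:(v_i,\tau_i)\mbox{ for each }i\in I}
 {\textstyle\bigcup_{i\in\{0\}\cup I}\Gamma_i\vdash K\,L:
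  (\dupl((\Gamma_i)_{i\in\{0\}\cup I})+\sum_{i\in\{0\}\cup I}v_i,\ \tau)}
\end{mathpar}
In rule $(@)$ we require $0\notin I$ and
\begin{equation}\label{eq:side}
A_i=\{a\in\Sa\mid v_i(a)>0\text{ or }\Gamma_i\restr_a\neq\emptyset\}\qquad\text{for all }i\in I.
\end{equation}

The environment of a derivable judgment binds only free variables of its term. The next lemma
describes it exactly.

\begin{lemma}\label{lem:count}
Suppose that a derivation uses the axiom for a binding $x:(A,\sigma)$ of a free variable exactly $n$
times. Then its final environment has $\min(n,k)$ copies of this binding. For each $a\in A$, the
binding contributes $n-\min(n,k)$ in total to the numbers $\dupl(\cdot)(a)$ in the derivation.
\end{lemma}

\begin{proof}
By induction on the derivation, using $\min(\sum_i\min(n_i,k),k)=\min(\sum_in_i,k)$ for rule $(@)$.
The contributions to $\dupl$ telescope.
\end{proof}

\section{Soundness}

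Implication $(2)\Rightarrow(1)$ of Theorem~\ref{thm:main} is a consequence of known results.

\begin{lemma}\label{lem:sound}
Let $k\geq s$ and let $M$ be closed of sort $\otyp$. If $\emptyset\vdash_kM:(v,\rt)$ is derivable, then
$\BT(M)$ has a branch $\pi$ with $|\pi|_a\geq v(a)$ for all $a\in\Sa$.
\end{lemma}

\begin{proof}
For $k=s$ this is \cite[Lemma~A.4]{BPW}, which does not assume safety. For $k>s$, add $k-s$ important
constants that do not occur in $M$, and extend all values by zeros. The derivation remains correct, and
now the multiplicity equals the number of important constants.
\end{proof}

\section{Completeness for all lambda-terms}

Implication $(1)\Rightarrow(2)$ of Theorem~\ref{thm:main} follows from a quantitative statement, whose
proof takes up this section.

\begin{lemma}\label{lem:complete}
Let $M$ be a closed lambda-term of sort $\otyp$ and complexity at most $m$, where $m\geq1$, and let
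$k\geq s\cdot(|U(M)|+1)$. For every branch $\pi$ of $\BT(M)$ one can derive
$\emptyset\vdash_kM:(v,\rt)$ with $|\pi|_a\leq\exp_{m-1}(v(a))$ for all $a\in\Sa$.
\end{lemma}

Fix $m$, $k$, and $U=U(M)$. We will evaluate $M$ along $\pi$, putting every substituted argument in a
box, and then construct derivations backwards. A derivation has a weight vector for each letter. The
weight of a box of order $\ell$ turns out to be supported on the coordinates in $U\cup\{0,\ell\}$, and
coordinate $0$ never causes a loss. Thus $k$ copies suffice to keep a best subderivation for every
letter and every remaining coordinate.

\subsection{Vectors}

For a vector $p=(p_0,\dots,p_m)$ of natural numbers define
\[
\varphi_m(p)=p_m,\qquad
\varphi_i(p)=(p_i+1)\cdot2^{\varphi_{i+1}(p)}-1\quad(1\leq i<m),\qquad
\varphi_0(p)=p_0+\varphi_1(p).
\]
Write $p\preceq q$ if $\varphi_i(p)\leq\varphi_i(q)$ for all $i$, and $p\leq q$ for the coordinatewise
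order. Let $\unit=(0,\dots,0,1)$. For $0\leq\ell<m$ let
\[
\seal_\ell(p)=(p_0,\dots,p_{\ell-1},\varphi_\ell(p),0,\dots,0).
\]

\begin{lemma}\label{lem:vec}
The following hold for all vectors $p,q,r$, all $\ell<m$, and all $n\in\Nat$.
\begin{enumerate}
\item[(a)] If $p\preceq q$, then $p+r\preceq q+r$. Moreover, $\varphi_0(p+\unit)\geq\varphi_0(p)+1$.
\item[(b)] $\seal_\ell(p)\preceq p$ and $\varphi_0(\seal_\ell(p))=\varphi_0(p)$.
\item[(c)] If $q_i=0$ for all $i\geq\ell$, then $\seal_\ell(p)+q=\seal_\ell(p+q)$.
\item[(d)] If $q\leq p$ and $q_0=q_m=0$, then $p+q\preceq p+\unit$.
\item[(e)] $\varphi_0(n\cdot\unit)\leq\exp_{m-1}(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\Delta_i(p)=\varphi_i(p+r)-\varphi_i(p)$. Then $\Delta_m(p)=r_m$,
$\Delta_0(p)=r_0+\Delta_1(p)$, and for $1\leq i<m$,
\[
\Delta_i(p)=(\varphi_i(p)+1)\big(2^{\Delta_{i+1}(p)}-1\big)
 +r_i\cdot2^{\varphi_{i+1}(p)+\Delta_{i+1}(p)}.
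\]
Downward induction on $i$ gives $0\leq\Delta_i(p)\leq\Delta_i(q)$ when $p\preceq q$, and
$\Delta_i(p)\geq1$ when $r=\unit$.

(b) By downward induction, $\varphi_i(\seal_\ell(p))$ is $0$ for $i>\ell$ and is $\varphi_i(p)$ for
$i\leq\ell$.

(c) The function $\varphi_\ell$ depends only on coordinates $\ell,\dots,m$.

(d) We show $\varphi_i(p+q)<\varphi_i(p+\unit)$ by downward induction. For $i=m$ this holds since
$q_m=0$. For $1\leq i<m$ we have
\[
\varphi_i(p+q)+1\leq(2p_i+1)\cdot2^{\varphi_{i+1}(p+q)}
 <(p_i+1)\cdot2^{\varphi_{i+1}(p+q)+1}\leq\varphi_i(p+\unit)+1.
\]
The case $i=0$ follows from the case $i=1$, since $q_0=0$.

(e) On this vector, $\varphi_m=n$, $\varphi_i<2^{\varphi_{i+1}}$ for $1\leq i<m$, and
$\varphi_0=\varphi_1$.
\end{proof}

\subsection{Boxes and weights}

We extend finite lambda-terms by \emph{boxes} $\bx N$, where the \emph{content} $N$ is closed and has
order less than $m$. A box has the sort of its content, and boxes may be nested. The \emph{erasure} of
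a term is obtained by deleting all box brackets. We add the rule
\[
\inferrule*[right=(box)]{\emptyset\vdash N:(v,\tau)}{\emptyset\vdash\bx N:(v,\tau)}
\]
A box in a term $L$ is \emph{outermost} if no other box of $L$ contains it. A term with boxes is
\emph{admissible} if all its subterms have order at most $m$, and every subterm $L$ that is an argument
or the content of a box satisfies the following condition:
\begin{quote}
$(*)$ if a free variable of $L$ or an outermost box of $L$ has order $j$, where $0<j<\ord(L)$, then
$j\in U$.
\end{quote}
Subterms of admissible terms are admissible.

For $a\in\Sa$, the \emph{weight} $w_a(D)$ of a derivation $D$ is a vector defined according to the last
rule of~$D$:
\begin{itemize}
\item an axiom with value $v$ has weight $v(a)\cdot\unit$;
\item rule $(\lambda)$ keeps the weight of its premise;
\item rule $(@)$ sums the weights of its premises and adds $\dupl((\Gamma_i)_i)(a)\cdot\unit$;
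\item the rule for a box of order $\ell$ applies $\seal_\ell$ to the weight of its premise.
\end{itemize}

\begin{lemma}\label{lem:weight}
Let $D$ be a derivation with value $v$, and let $a\in\Sa$.
\begin{enumerate}
\item[(a)] If $v(a)=0$, or if $D$ does not use the box rule, then $w_a(D)=v(a)\cdot\unit$.
\item[(b)] If $w_a(D)_0\neq0$, then $D$ contains a judgment of the form $\emptyset\vdash N:(v',\rt)$.
\item[(c)] If $D$ is a derivation for an admissible box $\bx L$ of order $\ell$, and $w_a(D)_j\neq0$,
  then $j\leq\ell$ and $j\in U\cup\{0,\ell\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (a) is a direct induction. Item (b) holds because only $\seal_0$ can make coordinate $0$ nonzero.
We prove (c) by induction on $D$. Coordinates above $\ell$ vanish by the definition of $\seal_\ell$, so
let $0<j<\ell$. Coordinate $j$ is then nonzero already in the weight of the premise for $L$. That weight
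is a multiple of $\unit$ plus weights of subderivations for outermost boxes of $L$. Hence one of these
subderivations, for a box of some order $\ell'\geq j$, has nonzero coordinate $j$. If $\ell'=j$, then
$j\in U$ by $(*)$. If $\ell'>j$, then $j\in U$ by the induction hypothesis.
\end{proof}

Call a derivation \emph{thin} if it uses the axiom for $\letc$ at most once. To locate this axiom, we
read types as Boolean formulas. The type $\rt$ is \emph{false}, and
$\bigwedge_{i\in I}(A_i,\tau_i)\to\tau$ is false exactly when $\tau$ is false and all $\tau_i$ are true.

\begin{lemma}\label{lem:leaf}
In a thin derivation of $\emptyset\vdash T:(v,\rt)$, a subderivation of $\emptyset\vdash N:(v',\tau)$
uses the axiom for $\letc$ if and only if $\tau$ is false.
\end{lemma}

\begin{proof}
Call a judgment \emph{bad} if its type is false while all types in its environment are true. The only
bad axiom is the one for $\letc$. If the conclusion of $(\lambda)$ or of the box rule is bad, so is the
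premise. If the conclusion of $(@)$ is bad, then either some $\tau_i$ is false and the corresponding
premise for $L$ is bad, or the premise for $K$ is bad. So from each bad judgment a path of bad
judgments leads to an axiom for $\letc$, which proves the ``if'' part. The root is bad and there is only
one such axiom, so all judgments between the root and this axiom are bad. This proves the converse.
\end{proof}

\subsection{Constructing the derivation}

The assumption on $k$ is used only in the next lemma, which reverses one head reduction.

\begin{lemma}\label{lem:step}
Let $T=(\lambda x.K)\,L\,L_1\dots L_n$ be closed, admissible, and of sort $\otyp$. Then
$T'=K[\bx L/x]\,L_1\dots L_n$ is admissible. For every thin derivation $D'$ for $T'$ there is a thin
derivation $D$ for $T$ with $w_a(D')\preceq w_a(D)$ for all $a\in\Sa$.
\end{lemma}

\begin{proof}
The term $L$ is closed and its order $\ell$ is less than $m$, so $\bx L$ is well formed. Its content
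satisfies $(*)$, being an argument in $T$. It remains to check $(*)$ for terms $Q[\bx L/x]$, where $Q$ is
an argument in $K$. Such a term has no new free variables. It has a new outermost box only if $x$ is
free in $Q$, and this box has the order of $x$. So $(*)$ is inherited from $Q$, and $T'$ is admissible.

\emph{A derivation for $K$.}
Let $C_j$, for $j\in J$, be all subderivations of $D'$ for the substituted occurrences of $\bx L$. They
are pairwise disjoint. Let $C_j$ derive $\emptyset\vdash\bx L:(v_j,\tau_j)$, and put
$A_j=\{a\mid v_j(a)>0\}$. In the subderivation for $K[\bx L/x]$, replace each $C_j$ by the axiom for
$x:(A_j,\tau_j)$. Keep all types, and recompute environments and values. Bindings of other variables,
and their contributions to $\dupl$, do not change.

We check that \eqref{eq:side} still holds. Take a letter $a$ and a judgment, with environment $\Gamma$
and value $v$. If its subderivation contained no $C_j$ with $a\in A_j$, then neither $v(a)$ nor
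$\Gamma\restr_a$ has changed. Otherwise $v(a)>0$ held before the replacement, and
$\Gamma\restr_a\neq\emptyset$ holds after it. In both cases the condition in~\eqref{eq:side} keeps its
truth value. So we have a correct derivation for $K$.

\emph{Choosing subderivations for $L$.}
Partition $J$ into \emph{classes} according to the pair $(A_j,\tau_j)$. From each class, of size $t$ say,
select exactly $\min(t,k)$ elements. Include among them, for each $a\in\Sa$ and each
$i\in U\cup\{\ell\}$, an element $j$ of the class maximizing $w_a(C_j)_i$. This is possible because
$s(|U|+1)\leq k$. Let $I$ be the set of selected elements.

By Lemma~\ref{lem:count}, the environment obtained for $K$ is exactly
$\{x:(A_j,\tau_j)\mid j\in I\}$. Let $C_j^-$ be the derivation for $L$ obtained from $C_j$ by removing the
final box rule. Apply $(\lambda)$, and then $(@)$ with the premises $C_j^-$ for $j\in I$. This gives
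$(\lambda x.K)\,L$ the type that $K[\bx L/x]$ had in $D'$. Finish with the applications to
$L_1,\dots,L_n$ as in $D'$. All these applications have empty environments. The resulting derivation $D$
is thin, since nothing was copied.

\emph{Comparing weights.}
Fix $a\in\Sa$. Put $q^j=w_a(C_j)$ and $R=\{j\in J\setminus I\mid a\in A_j\}$. If $a\notin A_j$, then
$q^j$ is zero by Lemma~\ref{lem:weight}(a). Boxes are closed, so no free occurrence of $x$ in $K$ lies in
a box. Therefore the vectors $q^j$ enter $w_a(D')$ as summands:
\[
w_a(D')=p+\sum_{j\in R}q^j,\qquad\text{where}\quad p=r+\sum_{j\in I}q^j
\]
and $r$ is the contribution of the rest of $D'$. By Lemma~\ref{lem:count}, duplications of $x$ contribute
$|R|\cdot\unit$ to $w_a(D)$. Using Lemma~\ref{lem:vec}(a,b) we get
\[
w_a(D)=r+\sum_{j\in I}w_a(C_j^-)+|R|\cdot\unit\ \succeq\ p+|R|\cdot\unit.
\]

Let $j\in R$. Its class contains a selected element $j'\neq j$. Since $\tau_j=\tau_{j'}$,
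Lemma~\ref{lem:leaf} says that both or neither of $C_j$ and $C_{j'}$ use the axiom for $\letc$. As $D'$ is
thin, neither does. By the same lemma $C_j$ contains no judgment $\emptyset\vdash N:(v',\rt)$, and so
$q^j_0=0$ by Lemma~\ref{lem:weight}(b). By Lemma~\ref{lem:weight}(c), $q^j_m=0$ and all nonzero
coordinates of $q^j$ lie in $U\cup\{\ell\}$. The choice of $I$ now gives $q^j\leq p$.

We can thus apply Lemma~\ref{lem:vec}(d) to replace the summands $q^j$, for $j\in R$, by $\unit$, one at a
time. At each step the other summands add up to at least $p$, as that lemma requires. Hence
$w_a(D')\preceq p+|R|\cdot\unit\preceq w_a(D)$.
\end{proof}

\begin{lemma}\label{lem:run}
Let $T$ be closed, admissible, and of sort $\otyp$, and let $\pi$ be a branch of the normal form of its
erasure. Then $T$ has a thin derivation $D$ with $|\pi|_a\leq\varphi_0(w_a(D))$ for all $a\in\Sa$.
\end{lemma}

\begin{proof}
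Define $h(K\,L)=h(K)$, $h(\bx N)=h(N)+1$, and $h=0$ on all other terms. We use lexicographic induction
on three numbers: the length of $\pi$, the maximal length of a beta-reduction sequence from the erasure
of $T$, and $h(T)$. The second one is finite by strong normalization. Write $T=H\,L_1\dots L_n$, where
$H$ is not an application. Since $T$ is closed, $H$ is not a variable.

Suppose that $H$ is a constant. It is not $\omega$, because $\pi$ exists. For $H=\letc$ take the axiom.
For $H=\letb$ apply the induction hypothesis to the argument in which $\pi$ continues, and use the
matching axiom for $\letb$; the weights do not change. For $H=\leta_i$ do the same with $L_1$. This adds
$\unit$ to the weight for $\leta_i$, which increases $\varphi_0$ by Lemma~\ref{lem:vec}(a).

If $H$ is an abstraction, then $n\geq1$. Apply the induction hypothesis to the term $T'$ of
Lemma~\ref{lem:step}, whose erasure is a reduct of the erasure of $T$, and conclude by that lemma.

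Finally, let $H=\bx N$ be a box of order $\ell$. Each $L_i$ is closed and has order less than $\ell$. Put
\[
T'=N\,\bx{L_1}\dots\bx{L_n}.
\]
This term is admissible: the new box contents $L_i$ were arguments in $T$, and each new argument
$\bx{L_i}$ is closed and is its own only outermost box. It has the same erasure as $T$, and
$h(T')<h(T)$. So the induction hypothesis gives a derivation $D'$ for $T'$. Remove from $D'$ the final
box rules of the subderivations for the arguments $\bx{L_i}$, and add a box rule after the
subderivation for $N$. The result is a thin derivation $D$ for $T$.

Fix $a$. Let $p$ be the weight of the subderivation of $D'$ for $N$, and $q$ the total weight of those for
the arguments $\bx{L_i}$. All these terms are closed, so $w_a(D')=p+q$. Moreover, $q_j=0$ for
$j\geq\ell$. By Lemma~\ref{lem:vec}(a--c),
\[
w_a(D)\succeq\seal_\ell(p)+q=\seal_\ell(p+q).
\]
Lemma~\ref{lem:vec}(b) gives $\varphi_0(w_a(D))\geq\varphi_0(p+q)\geq|\pi|_a$.
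\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
A \emph{cut} of $M$ is obtained by replacing some subterms with terms
$\lambda x_1.\cdots\lambda x_n.\omega$ of the same sorts. We use the standard fact that every branch of
$\BT(M)$ is a branch of $\BT(M')$ for some finite cut $M'$ (see \cite[Appendix~B.3]{BPW}, which refers
to~\cite{Parys17}). Take such a cut for $\pi$. It has complexity at most $m$ and $U(M')\subseteq U$, so it
is an admissible term without boxes. Lemma~\ref{lem:run} gives a derivation $D$ of
$\emptyset\vdash M':(v,\rt)$. By Lemmas~\ref{lem:weight}(a) and~\ref{lem:vec}(e),
\[
|\pi|_a\leq\varphi_0(w_a(D))=\varphi_0(v(a)\cdot\unit)\leq\exp_{m-1}(v(a))
\qquad\text{for all }a\in\Sa.
\]
No judgment is derivable for $\lambda x_1.\cdots\lambda x_n.\omega$. Hence restoring the subterms that were
cut turns $D$ into a derivation for $M$ with the same value.
\end{proof}

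\section{Lower bounds}

\subsection{Incompleteness of the original system}

We now prove Theorem~\ref{thm:counter}. Let $s=k=1$. Values are then numbers and environments are
sets. We write $\pr$ for $\{\leta\}$ and $\np$ for $\emptyset$, which gives precisely the system
of~\cite[Section~3]{BPW}. Put $\iota=\otyp\to\otyp$. The scheme $\Gg$ has the following rules, with
starting nonterminal $\nt S$; sorts are shown on the right.
\begin{align*}
\nt S&=\nt F\,\nt I\,\leta\,(\leta\,\letc)&&\otyp\\
\nt F&=\lambda g.\lambda z.\,\nt P\,(\nt Y\,g\,z)&&\iota\to\iota\to\iota\\
\nt P&=\lambda y.\,y\,\nt I\,(y\,\Omega\,\leta)&&(\iota\to\iota\to\iota)\to\iota\\
\nt Y&=\lambda g.\lambda z.\lambda g'.\lambda z'.\lambda x.\,
  \letb\,\big(z\,(z'\,x)\big)\,\big(g\,(\nt F\,g'\,z'\,x)\big)
  &&\iota\to\iota\to\iota\to\iota\to\iota\\
\nt I&=\lambda x.\,x&&\iota\\
\Omega&=\lambda x.\,\Omega\,x&&\iota
\end{align*}
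Its order is $3$. The only argument of order greater than $1$ is $\nt Y\,g\,z$, so
$U(\Lambda(\Gg))=\{1\}$.

The idea is as follows. To accumulate letters in $z$, the outer occurrence of $y$ in $\nt P$ has to
choose the right argument of $\letb$, and the inner occurrence the left one. At the bottom of the
recursion these two choices have the same type pair, so a derivation cannot contain both. A derivation
in which both occurrences go right has forgotten $z$. It also needs $g$, so it is of no use at the inner
occurrence, which supplies the untypable term $\Omega$.

\begin{lemma}\label{lem:unb}
The term $\Lambda(\Gg)$ is unbounded.
\end{lemma}

\begin{proof}
Let $Q_0=\leta$ and $Q_{n+1}=\nt Y\,\nt I\,Q_n\,\Omega\,\leta$. For every closed $N$ of sort $\otyp$,
\begin{align*}
Q_{n+1}\,N&\to_\beta^*\letb\,\big(Q_n\,(\leta\,N)\big)\,(\cdots),\\
\nt F\,\nt I\,Q_n\,N&\to_\beta^*\nt Y\,\nt I\,Q_n\,\nt I\,Q_{n+1}\,N
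 \to_\beta^*\letb\,\big(Q_n\,(Q_{n+1}\,N)\big)\,\big(\nt F\,\nt I\,Q_{n+1}\,N\big).
\end{align*}
By the first line, the leftmost path from $Q_n\,N$ reaches $N$ after $n+1$ letters $\leta$. Starting from
$\nt S$, go right $n$ times and then always left. This gives a branch with $(n+1)+(n+2)+1$ letters
$\leta$.
\end{proof}

Let $\theta_f=(f,\rt)\to\rt$ for $f\in\{\pr,\np\}$, and let $\Theta=\{\theta_\pr,\theta_\np\}$. The terms
$\nt I$ and $\leta$ have exactly the types in $\Theta$, with values $0$ and $1$ respectively. The term
$\Omega$ has no type, because derivations are finite. Put $\nu=(\np,\theta_\pr)$ and
$\zeta=(\pr,\theta_\pr)$. Call a type $\bigwedge G\to\bigwedge Z\to\tau$ of sort $\iota\to\iota\to\iota$
\emph{regular} if $G\subseteq\{\np\}\times\Theta$ and $Z\subseteq\{\pr\}\times\Theta$.

\begin{lemma}\label{lem:F}
Suppose that $\emptyset\vdash_1\nt F:(v,\bigwedge G\to\bigwedge Z\to\tau)$ is derivable, and that this
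type is regular. Then
\begin{enumerate}
\item[(a)] $\tau\in\Theta$, and at least one of $v>0$ and $Z\neq\emptyset$ holds;
\item[(b)] if $\tau=\theta_\pr$, then $(G,Z,v)$ is $(\emptyset,\{\zeta\},2)$ or $(\{\nu\},\emptyset,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the derivation. For each binding $y:(f,\rho)$ used in the body of $\nt P$, the
application $\nt P\,(\nt Y\,g\,z)$ has \emph{exactly one} corresponding premise
$\Gamma\vdash\nt Y\,g\,z:(w,\rho)$. Here $\Gamma$ consists of the bindings of $g$ and $z$ used in the body
of $\nt Y$, and $w$ is the value of that body. The type pairs in these bindings belong to $G$ and $Z$
respectively. So $f=\pr$ if and only if $w>0$ or $\Gamma$ binds $z$.

Suppose that $\rho=\bigwedge G'\to\bigwedge Z'\to\tau'$ is regular. Exactly one argument of $\letb$ is
typed in the body of $\nt Y$, and it is typed once.
\begin{itemize}
\item Suppose it is $z\,(z'\,x)$. Both $z$ and $z'$ are productive and have types in $\Theta$, so each
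  subterm is typed once, and the argument of $z$ is productive. Hence $\tau'\in\Theta$, $G'=\emptyset$,
  $Z'=\{(\pr,\tau')\}$, $\Gamma=\{z:\zeta\}$, and $w=0$.
\item Suppose it is $g\,(\nt F\,g'\,z'\,x)$. Since $g$ has a type in $\Theta$, its argument is typed once.
  So there is a smaller derivation of $\emptyset\vdash\nt F:(w,\rho)$. By the induction hypothesis,
  $\tau'\in\Theta$, and $w>0$ or $Z'\neq\emptyset$. The argument of $g$ is therefore productive, and
  $\Gamma=\{g:\nu\}$.
\end{itemize}
Thus every binding of $y$ with a regular type satisfies
\begin{equation}\label{eq:reg}
\tau'\in\Theta\qquad\text{and}\qquad(f=\pr\ \text{ or }\ Z'\neq\emptyset).
\end{equation}
If moreover $\tau'=\theta_\pr$, then item (b) of the induction hypothesis leaves three possibilities:
\[
\begin{array}{llll}
\text{(L)}&(f,\rho)=(\pr,\ \top\to\zeta\to\theta_\pr),\quad&\Gamma=\{z:\zeta\},\quad&w=0;\\
\text{(R1)}&(f,\rho)=(\pr,\ \top\to\zeta\to\theta_\pr),&\Gamma=\{g:\nu\},&w=2;\\
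\text{(R2)}&(f,\rho)=(\pr,\ \nu\to\top\to\theta_\pr),&\Gamma=\{g:\nu\},&w=4.
\end{array}
\]

Now consider the body $y\,\nt I\,(y\,\Omega\,\leta)$ of $\nt P$. Every binding used for the inner $y$ has
$G'=\emptyset$ and $Z'\subseteq\{\pr\}\times\Theta$, so its type is regular. By~\eqref{eq:reg}, all type
pairs supplied by $y\,\Omega\,\leta$ lie in $\{\pr\}\times\Theta$. Hence the single binding used for the
outer $y$ has a regular type too. Its result type is $\tau$, so $\tau\in\Theta$. If some binding of $y$ has
$f=\pr$, then $v>0$ or $Z\neq\emptyset$. Otherwise, two applications of~\eqref{eq:reg} show that the
constant $\leta$ in $\nt P$ is typed, and so $v>0$. This proves (a).

Let $\tau=\theta_\pr$. If the outer binding is of kind (R2), then the inner $y$ is not typed, and
$(G,Z,v)=(\{\nu\},\emptyset,4)$. Otherwise the outer binding is $y:(\pr,\top\to\zeta\to\theta_\pr)$. Then
$y\,\Omega\,\leta$ is typed once, with type $\theta_\pr$. The inner binding has $G'=\emptyset$, so it is not
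of kind (R2). It therefore \emph{equals} the outer binding. Consequently $\nt P$ has value $2$, coming
from $\leta$ and from one duplication of $y$, and there is just one premise for $\nt Y\,g\,z$. Kind (L)
gives $(G,Z,v)=(\emptyset,\{\zeta\},2)$, and kind (R1) gives $(\{\nu\},\emptyset,4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Unboundedness is Lemma~\ref{lem:unb}. In a derivation for $\nt F\,\nt I\,\leta\,(\leta\,\letc)$, the type
$\bigwedge G\to\bigwedge Z\to\tau$ of $\nt F$ is regular, so $\tau\in\Theta$ by Lemma~\ref{lem:F}(a). The
argument $\leta\,\letc$ always has value $1$, so $\tau=\theta_\pr$. By Lemma~\ref{lem:F}(b), the total value
is $2+1+1$ or $4+0+1$.
\end{proof}

\begin{example}
Let us see how multiplicity $2$ handles this scheme. If both occurrences of $y$ go left, we obtain
$\emptyset\vdash_2\nt F:(1,\top\to\zeta\wedge\zeta\to\theta_\pr)$. Next, suppose that $\nt F$ has type
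$\bigwedge G\to\zeta\wedge\zeta\to\theta_\pr$ with value $w$, where $G\subseteq\{\nu\}$. Let the outer $y$ go
right using this type, and type $y\,\Omega\,\leta$ twice, going left both times. This gives
$\emptyset\vdash_2\nt F:(w+2,\nu\to\zeta\wedge\zeta\to\theta_\pr)$, and the step can be repeated.
\end{example}

\subsection{The tower and the number of letters}

The height of the tower in Lemma~\ref{lem:complete} cannot be reduced, whatever multiplicity is used.

\begin{proposition}\label{prop:tower}
Let $s=1$, $m\geq2$, and $k\geq1$. There are a constant $C$ and safe closed terms $M_n$ of sort $\otyp$ and
complexity $m$ such that $\BT(M_n)$ has a branch with $\exp_{m-1}(n)$ letters $\leta$, while
$\emptyset\vdash_kM_n:(v,\rt)$ implies $v(\leta)\leq C(n+1)$.
\end{proposition}

\begin{proof}
We use the usual tower of Church numerals. Let $\alpha_0=\otyp$ and $\alpha_{i+1}=\alpha_i\to\alpha_i$.
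Let $t_1=\leta$, and for $i\geq2$ let $t_i=\lambda f.\lambda y.f\,(f\,y)$, of sort $\alpha_i$. With variables
$x_0,\dots,x_n$ of sort $\alpha_{m-1}$, put
\begin{align*}
B_n&=x_n\,t_{m-2}\dots t_1\,\letc,\\
B_j&=(\lambda x_{j+1}.B_{j+1})\,(\lambda y.x_j\,(x_j\,y))\qquad(0\leq j<n),\\
M_n&=(\lambda x_0.B_0)\,t_{m-1}.
\end{align*}
These terms $M_n$ are safe. The variable $x_n$ receives the $2^n$-fold iterate of $t_{m-1}$. The $N$-fold
iterate of $t_i$, applied to $t_{i-1}$, is the $2^N$-fold iterate of $t_{i-1}$. So the normal form has
$\exp_{m-1}(n)$ letters $\leta$.

No $B_j$ lies inside an argument, so each is typed once. The sizes of $B_n$ and of all arguments, and the
number of premises of any rule, are bounded in terms of $m$ and $k$. Hence a derivation has $O(n+1)$
axioms. By Lemma~\ref{lem:count}, its value is at most the number of its axioms.
\end{proof}

The factor $s$ in Theorem~\ref{thm:main} is needed as well.

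\begin{proposition}
For every $s\geq2$ there is a safe unbounded scheme of order $2$ for which condition (2) of
Theorem~\ref{thm:main} fails whenever $k<s$.
\end{proposition}

\begin{proof}
Take the following rules, where $1\leq i\leq s$ and $y$ occurs $s$ times in the body of $\nt P$:
\begin{align*}
\nt S&=\nt P\,\nt L,\qquad
\nt P=\lambda y.\,y\,(\dots(y\,(\nt W\,\letc))\dots),\qquad
\nt W=\lambda x.\,\leta_1\,(\dots(\leta_s\,x)\dots),\\
\nt A_i&=\lambda x.\,\letb\,x\,(\leta_i\,(\nt A_i\,x)),\qquad
\nt L=\lambda x.\,\nt W\,\big(\letb\,(\nt A_1\,x)\,(\dots(\letb\,(\nt A_{s-1}\,x)\,(\nt A_s\,x))\dots)\big).
\end{align*}
The scheme is unbounded, as the $i$-th occurrence of $y$ may choose $\nt A_i$. A derivation for $\nt L$ has a
type of the form $(A,\rt)\to\rt$ and enters exactly one $\nt A_i$. Its value is positive on $\leta_i$ and is
$1$ on the other letters. So each occurrence of $y$ is typed once, always with the pair
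$(\Sa,(\Sa,\rt)\to\rt)$. For $k<s$ there are only $k$ premises for $\nt L$, so some $\nt A_i$ is never entered.
Then $v(\leta_i)=k+(s-k)+1=s+1$.
\end{proof}

Thus the multiplicity $s(u+1)$ is optimal for $u=0$ and all $s$, and for $s=u=1$. We do not know whether
it is optimal in the other cases. In particular, it remains possible that a multiplicity depending only
on $s$ suffices for all recursion schemes.

\section{The algorithm}

For $s=1$, the algorithm of~\cite{BPW} looks for a reachable productive cycle in a finite graph of
typings of nonterminals. By \cite[Theorem~6.2]{BPW}, for every scheme $\Gg$ such a cycle exists if and
only if $\emptyset\vdash_1\Lambda(\Gg):(v,\rt)$ is derivable with arbitrarily large $v$. Together with
Theorems~\ref{thm:main} and~\ref{thm:counter} and inclusion~\eqref{eq:U}, this gives the following.

\begin{corollary}\label{cor:alg}
The productive-cycle criterion of~\cite{BPW} decides unboundedness for all schemes $\Gg$ with
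$U(\Lambda(\Gg))=\emptyset$, and in particular for all schemes of order at most $2$. There is an unbounded
scheme of order $3$ that does not satisfy it.
\end{corollary}

For an arbitrary scheme of order $m\geq2$ and arbitrary $s$, take $k=s(m-1)$. Condition (2) of
Theorem~\ref{thm:main} can still be checked on a finite object.

\begin{proposition}
Given $\Gg$ and $k$, one can compute a context-free grammar over $\Sa$ whose Parikh image is the set of all
$v$ for which $\emptyset\vdash_k\Lambda(\Gg):(v,\rt)$ is derivable.
\end{proposition}

\begin{proof}
The grammar has a symbol $(X,A,\tau)$ for each nonterminal $X$ of $\Gg$ and each type pair $(A,\tau)$ of its
sort. Consider a derivation of $\emptyset\vdash_kK:(v,\tau)$, where $K$ is the right-hand side of the rule
for $X$. Its leaves for nonterminals are taken to be assumptions $\emptyset\vdash Y_j:(1_{A_j},\tau_j)$, for
$j=1,\dots,n$, where $1_{A}$ is the indicator function of $A$. There are finitely many such derivations. For
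each of them add the production
\[
(X,\{a\mid v(a)>0\},\tau)\ \longrightarrow\ w\,(Y_1,A_1,\tau_1)\cdots(Y_n,A_n,\tau_n),
\]
where $w$ is a word with Parikh image $v-\sum_j1_{A_j}$.

Condition~\eqref{eq:side} depends only on the supports of values. So $1_{A_j}$ may be replaced by any
function with support $A_j$, and $v$ changes by the same amount. By induction on derivations, in both
directions, $(X,A,\tau)$ generates exactly the values with support $A$ that are derivable, with type $\tau$,
for the unfolding of $X$. As initial symbols take all $(X,A,\rt)$ with $X$ the starting nonterminal.
\end{proof}

By Parikh's theorem~\cite{Parikh}, this set of values is effectively a finite union of linear sets.
Condition (2) holds exactly when, in one of them, the sum of the periods is positive on every letter. The
system with multiplicities therefore decides simultaneous unboundedness for all recursion schemes.
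Decidability itself is due to~\cite{CPSW}; what is new is that productivity flags and duplication counts
suffice.

\end{document}
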